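\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sone}{\mathrm{S}^1}
\newcommand{\scrL}{\mathcal{L}}
\newcommand{\scrV}{\mathcal{V}}
\newcommand{\veca}{{\boldsymbol{a}}}
\newcommand{\vecg}{{\boldsymbol{g}}}
\newcommand{\vech}{{\boldsymbol{h}}}
\newcommand{\vecm}{{\boldsymbol{m}}}
\newcommand{\vecu}{{\boldsymbol{u}}}
\newcommand{\vecv}{{\boldsymbol{v}}}
\newcommand{\vecx}{{\boldsymbol{x}}}
\newcommand{\vecy}{{\boldsymbol{y}}}
\newcommand{\vecbeta}{{\boldsymbol{\beta}}}
\newcommand{\bn}{{\mathbf{0}}}

\title[The collision kernel of the periodic Lorentz gas]{An elementary derivation of the collision kernel of the two-dimensional periodic Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

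\begin{abstract}
In the Boltzmann-Grad limit, the flight of a particle between two scatterers of a planar lattice is governed by a collision kernel, for which Marklof and Str\"ombergsson found an explicit formula. We derive this formula directly from the dynamics, for every lattice and every scattering map in their class. The proof needs no homogeneous dynamics, ergodic theory or exponential sums. Its arithmetic input is the density $6/\pi^2$ of coprime pairs of integers.
\end{abstract}

\maketitle

The Lorentz gas models the transport of point particles through a fixed array of scatterers. If the scatterers are placed at random and their radius tends to zero (the Boltzmann-Grad limit), the particle density obeys the linear Boltzmann equation \cite{Gallavotti}. If they form a lattice, it obeys a different transport equation, derived by Marklof and Str\"ombergsson \cite{partI}, \cite{partII}. The collision kernel of that equation is the joint density of the length of a flight and the velocity after the next collision. In dimension two it has a closed form \cite[Theorem 2]{MS}, which refines the laws for the free path length due to Dahlqvist \cite{Dahlqvist}, Boca, Gologan and Zaharescu \cite{BGZ}, and Boca and Zaharescu \cite{BZ}.

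We know of three derivations of this formula. The one in \cite{MS} starts from \cite[Theorem 4.4]{partI}, which expresses the kernel by a measure on the space of lattices and rests on the equidistribution of horospheres. Bykovskii and Ustinov \cite{BU} use continued fractions and Kloosterman sums, and obtain an error term. Caglioti and Golse \cite{CG08}, \cite{CG10} use the three-gap theorem and Birkhoff's ergodic theorem, and average over the radius.

The present proof replaces these tools by a short argument with Farey intervals. What has to be shown is that a lattice point and its neighbour in the next lattice row are jointly equidistributed (Lemma \ref{equiLem}). In a triangle spanned by a lattice basis this is immediate, because inversion permutes the units modulo $q$. We observe that such triangles nearly fill every thin sector, and so the immediate case implies the general one. The statement of Lemma \ref{equiLem} is not new. Versions of it have been proved by spectral theory (Good \cite{Good}, cf.\ Risager and Rudnick \cite{RR}), continued fractions (Dinaburg and Sinai \cite{DS}, Dolgopyat \cite{Dolgopyat}), Kloosterman sums (Fujii \cite{Fujii}) and lattice point counting in groups (Horesh and Nevo \cite{HN}). We have not found the proof given here in the literature; it yields no error term as it stands. The other ingredients have clear precedents. Lemma \ref{geoLem} shortens the rectangle argument of \cite{MS}, itself modelled on \cite[Sec.\ 8]{SV}, and the idea of summing over the scatterer that is hit goes back to \cite{BGZ}, \cite{BZ}, \cite{BU}.

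\centerline{-----}

We first describe the model and the kernel, and then state and prove the formula. The last part, which is not needed for that proof, applies the same method to the first two collisions of a macroscopic particle cloud. Apart from basic facts on weak convergence and Farey fractions, we use two classical results. The number of coprime integer pairs in the dilate $Q\Delta$ of a triangle $\Delta$ is asymptotic to $6\pi^{-2}Q^2\operatorname{area}(\Delta)$. A convex set of area greater than $4$, symmetric about $\bn$, contains a non-zero point of every lattice of covolume one (Minkowski).

\centerline{-----}

Let $\scrL\subset\R^2$ be a lattice of covolume one. The scatterers are the open discs of radius $\rho$ centred at its points, with $\rho$ so small that their closures are disjoint. Between scatterers a particle moves in a straight line. Path lengths are given in macroscopic units, that is, multiplied by $\rho$. We write $\vecv^\perp$ for the rotation of $\vecv$ by $\pi/2$, $d\vecv$ for arc length on the unit circle $\Sone$, and $\TT=\R/\Z$.

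Every scattering map admitted in \cite{MS}, including specular reflection, has the following properties, and we need no others. The outgoing velocities $\vecu$ that can result from an incoming velocity $\vecv$ form an open arc $\scrV_\vecv\subset\Sone$. In such a collision the particle enters the disc at $\vecm+\rho\vecbeta^-_\vecv(\vecu)$ and leaves it at $\vecm+\rho\vecbeta^+_\vecv(\vecu)$, where $\vecm$ is the centre. The unit vectors $\vecbeta^\pm_\vecv(\vecu)$ are $\mathrm{C}^1$ functions on the open set $\{(\vecv,\vecu):\vecu\in\scrV_\vecv\}$, and $\vecbeta^-_\vecv(\vecu)\cdot\vecv<0<\vecbeta^+_\vecv(\vecu)\cdot\vecu$. The impact and exit parameters are
\begin{equation}
b(\vecv,\vecu)=\vecbeta^-_\vecv(\vecu)\cdot\vecv^\perp,\qquad
s(\vecu,\vecv)=\vecbeta^+_\vecv(\vecu)\cdot\vecu^\perp .
\end{equation}
The map $\vecu\mapsto b(\vecv,\vecu)$ is a diffeomorphism from $\scrV_\vecv$ onto $(-1,1)$. The modulus of its derivative is the cross section $\sigma(\vecv,\vecu)$. All kernels are understood to vanish for $\vecu\notin\scrV_\vecv$.

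Fix $\vecv_0\in\Sone$ and an absolutely continuous probability measure $\lambda$ on $\scrV_{\vecv_0}$. Suppose a particle leaves the point $\rho\vecbeta^+_{\vecv_0}(\vecv)$ with velocity $\vecv$. Let $\tau$ be the length of its flight and $\vecv_+$ its velocity after the next collision. The collision kernel \cite[Sec.\ 2]{partII} is the density for which
\begin{equation}\label{limit}
\lim_{\rho\to0}\int f(\vecv,\tau,\vecv_+)\,d\lambda(\vecv)
=\iiint f(\vecv,\xi,\vecv_+)\,p_{\bn,\vecbeta^+_{\vecv_0}}(\vecv,\xi,\vecv_+)\,d\xi\,d\vecv_+\,d\lambda(\vecv)
\end{equation}
for all bounded continuous $f$ on $\Sone\times\R_{>0}\times\Sone$. We do not assume that this limit exists.

Equation \eqref{limit} determines the kernel almost everywhere. In \cite{MS} its value at every point is fixed by a measure on lattices, which we recall so as to recover those values too. For $\xi>0$ and $w,z\in(-1,1)$ put
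\begin{equation}
\vecy=(\xi,w+z),\qquad R_\xi^{(z)}=(0,\xi)\times(z-1,z+1).
\end{equation}
The lattices of covolume one in which $\vecy$ is a primitive vector are
\begin{equation}
\scrL_{\vecy,t}=\Z\vecy+\Z\bigl(t\vecy+(0,\xi^{-1})\bigr),\qquad 0\leq t<1 .
\end{equation}
The measure $\nu_\vecy$ equals $6\pi^{-2}\,dt$ on this family, and the rest of its mass lies on lattices containing $\vecy/k$ for some integer $k\geq2$. The function $\Phi_\bn(\xi,w,z)$ of \cite{MS} is defined as the $\nu_\vecy$-measure of the lattices disjoint from $R_\xi^{(z)}$. This measure plays no role in our proof of \eqref{limit}.

\centerline{-----}

The following is \cite[Theorem 2]{MS}, together with the existence of the limit. Set $\Upsilon(x)=\max(0,\min(1,x))$.

\begin{thm}\label{mainThm}
For all $\scrL$, $\vecv_0$ and $\lambda$ as above, \eqref{limit} holds with
\begin{equation}\label{kernel}
p_{\bn,\vecbeta^+_{\vecv_0}}(\vecv,\xi,\vecv_+)
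=\sigma(\vecv,\vecv_+)\,\Phi_\bn\bigl(\xi,b(\vecv,\vecv_+),-s(\vecv,\vecv_0)\bigr),
\end{equation}
where
\begin{equation}\label{Phi}
\Phi_\bn(\xi,w,z)=\frac6{\pi^2}
\begin{cases}
\Upsilon\Bigl(1+\frac{\xi^{-1}-\max(|w|,|z|)-1}{|w+z|}\Bigr)&\text{if }w+z\neq0,\\
0&\text{if }w+z=0,\ \xi^{-1}<1+|w|,\\
1&\text{if }w+z=0,\ \xi^{-1}\geq1+|w|.
\end{cases}
\end{equation}
For every $\xi>0$ and $w,z\in(-1,1)$, the right hand side of \eqref{Phi} is also the $\nu_\vecy$-measure of the lattices disjoint from $R_\xi^{(z)}$.
\end{thm}

From now on $\Phi_\bn$ denotes the explicit function \eqref{Phi}. The proof uses two lemmas. The first says that a single lattice point decides whether a flight is obstructed.

\begin{lem}\label{geoLem}
For $0<t<1$, the lattice $\scrL_{\vecy,t}$ is disjoint from $R_\xi^{(z)}$ if and only if
\begin{equation}\label{free}
\xi^{-1}+t(w+z)\geq1+\max(w,z).
\end{equation}
The set of $t\in(0,1)$ satisfying \eqref{free} has length $\frac{\pi^2}6\Phi_\bn(\xi,w,z)$.
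\end{lem}

\begin{proof}
Call the second coordinate of a point its height, and consider the lattice points in the strip $0<x_1<\xi$. None lies on the open segment from $\bn$ to $\vecy$, and this segment is contained in both $R_\xi^{(z)}$ and $R_\xi^{(w)}$. The map $\vecx\mapsto\vecy-\vecx$ preserves the lattice, swaps the two sides of the segment, and swaps the two rectangles. Hence the lattice avoids $R_\xi^{(z)}$ if and only if its points above the segment avoid both rectangles, that is, have height at least $1+\max(w,z)$.

One such point is $\veca=t\vecy+(0,\xi^{-1})$, and \eqref{free} is the condition for $\veca$. Conversely, if \eqref{free} holds, then $\veca$ and $\veca-\vecy$ have positive height. Any lattice point above the segment is $j\veca-i\vecy$ with $j\geq1$ and $0<jt-i<1$, so that $0\leq i<j$. It equals $\veca+(j-1-i)\veca+i(\veca-\vecy)$, and is therefore at least as high as $\veca$.

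If $w+z\geq0$, then $\max(w,z)=\max(|w|,|z|)$, and solving \eqref{free} for $t$ gives the stated length. This suffices, since \eqref{free} is invariant under $(t,w,z)\mapsto(1-t,-w,-z)$.
\end{proof}

The second lemma shows that the parameter $t$ is uniformly distributed. Let $\widehat\scrL$ be the set of primitive vectors of $\scrL$. For $\vecm\in\widehat\scrL$ choose $\veca\in\scrL$ with $\det(\vecm,\veca)=1$. Then $\veca=t(\vecm)\vecm+\|\vecm\|^{-2}\vecm^\perp$, where $t(\vecm)\in\TT$ does not depend on the choice. For any linear form $\ell$ with $\ell(\vecm)\neq0$ it follows that
\begin{equation}\label{slope}
\frac{\ell(\veca)}{\ell(\vecm)}\equiv t(\vecm)+O\Bigl(\frac{\|\ell\|}{\|\vecm\|\,|\ell(\vecm)|}\Bigr)\pmod 1 .
\end{equation}

\begin{lem}\label{equiLem}
For every continuous $G:\R^2\times\TT\to\R$ of compact support,
\begin{equation}
\lim_{\rho\to0}\ \rho^2\sum_{\vecm\in\widehat\scrL}G\bigl(\rho\vecm,t(\vecm)\bigr)=\frac6{\pi^2}\iint G(\vecx,t)\,d\vecx\,dt .
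\end{equation}
\end{lem}

\begin{proof}
Let $\vecg,\vech$ be a positively oriented basis of $\scrL$. The primitive vectors in the half-open cone $\R_{>0}\vecg+\R_{\geq0}\vech$ are the vectors $\vecm=(q-c)\vecg+c\vech$, with $c/q\in[0,1)$ a reduced fraction. Fix an arc $J\subset\TT$ of positive length. For an interval $I\subset[0,1)$, let $N(I,Q)$ be the number of these $\vecm$ with $q\leq Q$, $c/q\in I$ and $t(\vecm)\in J$. We claim that
\begin{equation}\label{count}
N(I,Q)=\Bigl(\frac3{\pi^2}|I|\,|J|+o(1)\Bigr)Q^2\qquad(Q\to\infty).
\end{equation}
The conditions $q\leq Q$, $c/q\in I$ describe a triangle of area $\frac12|I|Q^2$. Differences of such triangles tile the cone by arbitrarily small cells, and four cones tile the punctured plane. So the lemma follows from \eqref{count} on approximating $G$ by step functions.

Take first $I=[0,1)$, and write $\veca=(q'-c')\vecg+c'\vech$. Then $qc'-cq'=1$, and $t(\vecm)\equiv q'/q+O(q^{-2})$ by \eqref{slope} with $\ell(\vecg)=\ell(\vech)=1$. As $c$ runs through the units modulo $q$, so does $q'$. Up to $o(Q^2)$, we are thus counting the reduced fractions in $J$ with denominator at most $Q$. These are the coprime pairs in a triangle of area $\frac12|J|Q^2$. Hence \eqref{count} holds for $I=[0,1)$, \emph{and for every basis}.

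For general $I$ put
\[
D(I)=\liminf_{Q\to\infty}\frac{N(I,Q)}{3\pi^{-2}|J|Q^2}.
\]
This set function is countably superadditive, and ignores endpoints. Call $I$ a Farey interval if its endpoints are fractions with denominators $k\leq k'$ and $|I|=1/(kk')$. The lattice vectors $\vecg',\vech'$ attached to its left and right endpoints form another positively oriented basis, and $\vecm=i\vecg'+j\vech'$ with $i,j\geq0$ has $q\leq k'(i+j)$. The case just proved, applied to this basis with $Q/k'$ in place of $Q$, gives
\begin{equation}\label{lower}
D(I)\geq\frac1{k'^2}=\frac k{k'}\,|I| .
\end{equation}

This bound improves itself. Let $\kappa$ be the infimum of $D(I)/|I|$ over all Farey intervals. Suppose that $\kappa<1$, and fix an integer $K\geq1$ with $K/(K+1)>\kappa$. Taking repeated mediants with the endpoint of denominator $k$, we cut a Farey interval $I$ into Farey intervals $I_1,I_2,\ldots$, where $I_n$ has denominators $k'+(n-1)k$ and $k'+nk$. The ratio of these is at least $n/(n+1)$, and
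\[
\sum_{n\geq K}|I_n|=\frac1{k\,(k'+(K-1)k)}\geq\frac{|I|}K .
\]
Using \eqref{lower} for $n\geq K$ and the definition of $\kappa$ for $n<K$, we obtain
\[
\frac{D(I)}{|I|}\geq\kappa+\frac1K\Bigl(\frac K{K+1}-\kappa\Bigr)
\]
for every Farey interval $I$. This contradicts the definition of $\kappa$. Thus $\kappa\geq1$.

The Farey sequence of order $n$ cuts $[0,1)$ into Farey intervals of length at most $1/n$, so $D(I)\geq|I|$ for every interval $I$. The matching upper bound follows by applying this to the components of $[0,1)\setminus I$ and subtracting from the count for $[0,1)$. This proves \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
A lattice containing $\vecy/k$ with $k\geq2$ meets $R_\xi^{(z)}$ in that point. The last assertion of the theorem is therefore immediate from Lemma \ref{geoLem}.

To prove \eqref{limit}, write $z=z(\vecv)=s(\vecv,\vecv_0)$, and discard the countably many $\vecv$ that are orthogonal to a non-zero lattice vector. Consider the area-preserving map
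\[
A_\vecv\vecx=(\rho\,\vecx\cdot\vecv,\ \rho^{-1}\vecx\cdot\vecv^\perp).
\]
The particle moves along the line $\vecx\cdot\vecv^\perp=\rho z$. This line crosses the disc centred at $\vecm$ if and only if $A_\vecv\vecm=(\xi,w+z)$ with $|w|<1$, and the impact parameter is then $-w$. The discs are crossed in order of increasing $\xi$, because $\xi/\rho$ is the position of the midpoint of the chord. Thus $\vecm$ is hit next if and only if $\xi>0$, $|w|<1$ and $A_\vecv\scrL$ avoids $R_\xi^{(z)}$. In that case $\vecm$ is primitive and $\tau=\xi+O(\rho^2)$. For primitive $\vecm$ with $\xi>0$ we have $A_\vecv\scrL=\scrL_{\vecy,t}$, where $\vecy=A_\vecv\vecm$ and $t\in(0,1)$ is the fractional part of $(\veca\cdot\vecv)/(\vecm\cdot\vecv)$. By Lemma \ref{geoLem},
\begin{equation}\label{hit}
\vecm\in\widehat\scrL\text{ is hit next}\iff\xi>0,\ |w|<1,\text{ and \eqref{free} holds.}
\end{equation}

Next we show that, for $F$ continuous and of compact support on $\Sone\times\R_{>0}\times\R\times\TT$,
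\begin{equation}\label{unfold}
\lim_{\rho\to0}\sum_{\vecm\in\widehat\scrL}\int F\Bigl(\vecv,A_\vecv\vecm,\frac{\veca\cdot\vecv}{\vecm\cdot\vecv}\Bigr)\,d\vecv
=\frac6{\pi^2}\int F(\vecv,\xi,\eta,t)\,d\vecv\,d\xi\,d\eta\,dt .
\end{equation}
Only the $O(\rho^{-2})$ vectors with $\|\vecm\|\asymp\rho^{-1}$ contribute, and only those $\vecv$ within $O(\rho^2)$ of $\vecm/\|\vecm\|$. In each integral substitute $\eta=\rho^{-1}\vecm\cdot\vecv^\perp$, so that $d\vecv=\rho^2\xi^{-1}|d\eta|$. By \eqref{slope} and the uniform continuity of $F$, the integral equals $\rho^2G(\rho\vecm,t(\vecm))+o(\rho^2)$, uniformly in $\vecm$, where
\[
G(\vecx,t)=\frac1{\|\vecx\|}\int F\Bigl(\frac{\vecx}{\|\vecx\|},\|\vecx\|,\eta,t\Bigr)\,d\eta .
\]
Now \eqref{unfold} is Lemma \ref{equiLem} in polar coordinates.

Since \eqref{unfold} expresses the vague convergence of positive measures, it remains true for bounded Borel functions $F$ of compact support that are continuous almost everywhere. Let $f$ be continuous and of compact support on $\scrV_{\vecv_0}\times\R_{>0}\times[-1,1]$. Put $w=\eta-z(\vecv)$, and take for $F$ the product of $f(\vecv,\xi,w)$ and the indicator function of the conditions in \eqref{hit}. Then only the scatterer that is hit contributes to the sum. Denoting its coordinates by $\xi(\vecv),w(\vecv)$ and integrating over $t$ by Lemma \ref{geoLem}, we get
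\begin{equation}\label{vague}
\lim_{\rho\to0}\int f\bigl(\vecv,\xi(\vecv),w(\vecv)\bigr)\,d\vecv
=\iiint f(\vecv,\xi,w)\,\Phi_\bn\bigl(\xi,w,z(\vecv)\bigr)\,d\xi\,dw\,d\vecv .
\end{equation}

No mass escapes to $\xi=\infty$ or $\xi=0$. Indeed, by Minkowski's theorem $A_\vecv\scrL$ has a point with $0<x_1\leq2/(1-|z|)$ and $|x_2|<1-|z|$. So some scatterer is hit, and $\xi(\vecv)\leq2/(1-|z|)$. Also, a given $\vecm$ can be hit only for $\vecv$ in an arc of length $O(\rho/\|\vecm\|)$, whatever the exit parameter. Summing over $0<\|\vecm\|\leq\delta/\rho+2\rho$ shows that the directions with $\xi(\vecv)\leq\delta$ have measure $O(\delta+\rho^2)$.

The measure $\lambda$ is a limit in total variation of measures with continuous, compactly supported densities on $\scrV_{\vecv_0}$. Hence \eqref{vague} shows that, under $\lambda$, the triple $(\vecv,\tau,w)$ converges in law to $\Phi_\bn(\xi,w,z(\vecv))\,d\xi\,dw\,d\lambda(\vecv)$. Finally, $w=-b(\vecv,\vecv_+)$ determines $\vecv_+$ as a continuous function of $(\vecv,w)$ for $|w|<1$, with $|dw|=\sigma(\vecv,\vecv_+)\,d\vecv_+$. Since $\Phi_\bn(\xi,-b,s)=\Phi_\bn(\xi,b,-s)$, we obtain \eqref{limit} with the kernel \eqref{kernel}.
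\end{proof}

\centerline{-----}

We close with the law of the first two collisions of a particle cloud. This is the case $d=n=2$ of \cite[Theorem 1]{MS}. It confirms, without appeal to \cite{partII}, that \eqref{kernel} is the kernel appearing in that theorem, and it gives the companion kernel of \cite[Theorem 3]{MS}. The Markov property for longer sequences of collisions is a separate result of \cite{partII}, which we neither use nor reprove.

Let a particle start at $\rho^{-1}\vecx_0$ with velocity $\vecv_0$. Write $\tau_1,\tau_2$ for the lengths of its first two flights and $\vecv_1,\vecv_2$ for the velocities after them.

\begin{thm}
Let $(\vecx_0,\vecv_0)$ have an absolutely continuous law $\Lambda$ on $\R^2\times\Sone$, and discard the initial points inside scatterers. As $\rho\to0$, the law of $(\vecx_0,\vecv_0,\tau_1,\vecv_1,\tau_2,\vecv_2)$ converges weakly to
\begin{equation}\label{two}
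p(\vecv_0,\xi_1,\vecv_1)\,p_{\bn,\vecbeta^+_{\vecv_0}}(\vecv_1,\xi_2,\vecv_2)\,d\Lambda(\vecx_0,\vecv_0)\,d\xi_1\,d\vecv_1\,d\xi_2\,d\vecv_2,
\end{equation}
where $p(\vecv,\xi,\vecv_+)=\sigma(\vecv,\vecv_+)\,\Phi(\xi,b(\vecv,\vecv_+))$ and
\begin{equation}
\Phi(\xi,w)=\int_\xi^\infty\int_{-1}^1\Phi_\bn(\eta,w,z)\,dz\,d\eta .
\end{equation}
\end{thm}

\begin{proof}
The measure \eqref{two} has mass one. For the second factor this follows from Theorem \ref{mainThm}. For the first, integrating \eqref{free} over $\xi$ and then over $t$ gives
\[
\iiint\xi\,\Phi_\bn\,d\xi\,dw\,dz
=\frac6{\pi^2}\iint_{-1<z<w<1}\frac{dz\,dw}{(1+w)(1-z)}
=\frac6{\pi^2}\int_0^1\frac{-\log(1-u)}u\,du=1 .
\]
It therefore suffices to test against continuous functions $f$ with compact support in the open set where $\xi_1,\xi_2>0$, $\vecv_1\in\scrV_{\vecv_0}$ and $\vecv_2\in\scrV_{\vecv_1}$. By approximation we may assume that $\Lambda$ has a continuous density, which we absorb in $f$.

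If $\vecm$ is the first scatterer hit, then $\vecx_0=\rho\vecm+\rho^2\vecbeta^-_{\vecv_0}(\vecv_1)-\tau_1\vecv_0$, and so $d\vecx_0=\rho^2\sigma(\vecv_0,\vecv_1)\,d\tau_1\,d\vecv_1$. The range of $\tau_1$ is $(0,\tau_-)$, where $\tau_-$ is the length of the flight from $\rho\vecbeta^-_{\vecv_0}(\vecv_1)$ in direction $-\vecv_0$. None of $\tau_-,\tau_2,\vecv_2$ depends on $\vecm$. The sum over $\vecm$ is thus a Riemann sum, and the expectation of $f$ equals
\[
\iint\sigma(\vecv_0,\vecv_1)\int_0^{\tau_-}\!\!\int_{\R^2}f(\vecx,\vecv_0,\xi_1,\vecv_1,\tau_2,\vecv_2)\,d\vecx\,d\xi_1\,d\vecv_0\,d\vecv_1+o(1).
\]

Products of vaguely convergent measures converge vaguely. We may hence apply \eqref{unfold} in the directions $-\vecv_0$ and $\vecv_1$ simultaneously. As test function we take a continuous function of compact support, multiplied by the indicators of \eqref{hit} for the two exit parameters $-b(\vecv_0,\vecv_1)$ and $s(\vecv_1,\vecv_0)$. The bounds excluding escape of mass are unchanged. It follows that in the limit the backward and forward flights are independent given $(\vecv_0,\vecv_1)$, each with the law found above. In particular, with $b=b(\vecv_0,\vecv_1)$, the event $\tau_->\xi_1$ has limiting conditional probability
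\[
\int_{\xi_1}^\infty\int_{-1}^1\Phi_\bn(\eta,w,-b)\,dw\,d\eta=\Phi(\xi_1,b),
\]
because $\Phi_\bn(\eta,w,-b)=\Phi_\bn(\eta,b,-w)$. This gives \eqref{two}.
\end{proof}

\end{document}
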